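# Counting the flats of a matroid with no long line minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonin conjectured that a rank-$r$ matroid with no $U_{2,q+2}$-minor has no more rank-$k$ flats than $\mathrm{PG}(r-1,q)$. This is false for hyperplanes, and was known to hold when $k$ is fixed and $r$ is large. For prime $q$ and large $r$, we prove it for all $k\le(1-\varepsilon)r$. For every prime power $q$, we prove it in a linear range of $k$, and we prove it asymptotically in the exponent whenever $r-k\gg\sqrt{r\log r}$. We also reduce the upper bound on the number of hyperplanes from $2^{O(r^2)}$ to $2^{O(r\log r)}$, and to $2^{O(r)}$ for round matroids. Finally, we determine the maximum number of lines in rank three asymptotically, disproving a conjecture of Geelen and Nelson.

## 1. Introduction

Fix an integer $\ell\ge2$. Let $\mathcal U(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor, and let $q$ be the largest prime power with $q\le\ell$. Write $W_k(M)$ for the number of rank-$k$ flats of $M$, and ${r\brack k}$ for the number of $k$-dimensional subspaces of $\mathbb F_q^r$. Implicit constants may depend on $\ell$, except in Theorem 4 and its proof.

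For $\ell=q$, Bonin (see [O, p. 582]) conjectured that every rank-$r$ matroid $M\in\mathcal U(\ell)$ satisfies
$$W_k(M)\le{r\brack k}.\tag{1}$$
Nelson [N] conjectured (1) for all $\ell$ and $k$, provided $r$ is large in terms of $\ell$.

### Previous results

* Kung [K] proved (1) for $k=1$ and $\ell=q$. Geelen and Nelson [GN1] proved it for $k=1$, all $\ell$ and large $r$.
* Nelson [N] proved (1) for fixed $k$ and sufficiently large $r$. His threshold for $r$ comes from the density Hales–Jewett theorem.
* Extending examples of Blokhuis, Geelen and Nelson [GN2] showed that, for $k=2$ and $\ell=q$, the bound holds in every rank if and only if $q\le5$. They conjectured an exact maximum in rank three, of size $(\frac1{16}+o(1))\ell^3$.
* Brown and Nelson [BN] disproved (1) for $k=r-1$, $r\ge4$ and $\ell\ge10$, constructing about $(c\ell)^{3r/2}$ hyperplanes for an absolute constant $c>0$. They noted the gap to Geelen's upper bound $\ell^{r(r-1)}$ [G]. They also conjectured a sharp exponential bound in large rank for *round* matroids, those that are not the union of two hyperplanes.

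For general $k$, counting chains of flats gives $W_k(M)\le q^{k(r-k)+k^2/2+O(k)}$.

### New results

**Theorem 1.**

(a) *Suppose $q$ is prime. For every $\varepsilon>0$ and all sufficiently large $r$, inequality (1) holds for every rank-$r$ matroid in $\mathcal U(\ell)$ and every $k\le(1-\varepsilon)r$.*

(b) *For arbitrary $q$, there is $\gamma=\gamma(\ell)>0$ such that (1) holds whenever $k\le\gamma r$.*

Projective geometries attain (1). By [BN], one cannot take $\varepsilon=0$ when $\ell\ge10$.

**Theorem 2.** *Every rank-$r$ matroid $M\in\mathcal U(\ell)$ satisfies, for all $k$,*
$$W_k(M)\le q^{\,k(r-k)+O(k^{3/2}\sqrt{\log(k+1)})}.$$
*In particular, the maximum total number of flats is $q^{(1/4+o(1))r^2}$.*

**Theorem 3.** *A rank-$r$ matroid in $\mathcal U(\ell)$ has at most $2^r(r!)^{10\ell\log_2\ell}$ hyperplanes. If it is round, it has at most $(2\ell+2)^{\ell(\ell+1)r}$.*

**Theorem 4.**

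(a) *As $\ell\to\infty$, the maximum number of lines of a rank-three matroid in $\mathcal U(\ell)$ is $(\frac2{27}+o(1))\ell^3$. Hence Conjecture 3.3 of [GN2] is false.*

(b) *For fixed $r\ge3$ and $\ell\to\infty$, some rank-$r$ matroid in $\mathcal U(\ell)$ has $\Omega_r(\ell^{2r-3})$ hyperplanes.*

We prove Theorem 3 by an encoding argument and deduce Theorem 2. Theorem 2 reduces Theorem 1 to matroids whose connectivity is linear in the rank. In such a counterexample we find a projective plane after contracting few elements. This forces enough representability to count exactly.

## 2. Notation and quoted results

We follow [O], and write $\operatorname{rk}$ for rank. A *cover* of a flat $F$ is a flat of rank $\operatorname{rk}F+1$ containing $F$. Thus $F$ has $W_1(M/F)$ covers, and $M\in\mathcal U(\ell)$ if and only if every flat of corank two has at most $\ell+1$ covers.

Put $\sqcap(X,Y)=\operatorname{rk}X+\operatorname{rk}Y-\operatorname{rk}(X\cup Y)$. The sets $X,Y$ are *skew* if this is zero. A *vertical separation* is a partition $(A,B)$ of $E(M)$ into two nonspanning sets, and its *order* is $\sqcap(A,B)$. A matroid is *vertically 4-connected* if it has no vertical separation of order at most two.

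We use the elementary inequalities
$${r\brack k}\ge q^{k(r-k)},\qquad {r\brack k}\ge q^k{r-1\brack k},\qquad {r\brack k}\ge q^{r-k}{r-1\brack k-1},$$
and the following known results.

**(A)** [K] A rank-$r$ matroid in $\mathcal U(\ell)$ has fewer than $\ell^r$ points.

**(B)** [GN1] For large $r$, a simple rank-$r$ matroid in $\mathcal U(\ell)$ has at most $(q^r-1)/(q-1)$ elements, with equality only for $\mathrm{PG}(r-1,q)$. Consequently there is $\kappa=\kappa(\ell)\ge1$ such that $W_1(M)\le\kappa q^{\operatorname{rk}M}$ for all $M\in\mathcal U(\ell)$.

**(C)** (Geelen–Kabell [GKb]) Suppose $q\ge3$. For each $n$ there is $\alpha$ such that every $M\in\mathcal U(\ell)$ with $W_1(M)\ge\alpha(q-1)^{\operatorname{rk}M}$ has a $\mathrm{PG}(n-1,q)$-minor.

**(D)** (Geelen–Kapadia [GKp]) A vertically 4-connected matroid with a $\mathrm{PG}(2,q)$-restriction is $\mathbb F_q$-representable or has a $U_{2,q^2+1}$-minor. Since $\ell<2q$, the second outcome cannot occur in $\mathcal U(\ell)$.

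**(E)** For each prime $p$ there is $D$ with the following property. Let $\nu$ be a symmetric probability measure on a finite $\mathbb F_p$-vector space, and let $K\ge2$. If $\|\nu*\nu\|_2\ge K^{-1}\|\nu\|_2$, then some coset $x+H$ of a subspace satisfies
$$|H|\le K^D\|\nu\|_2^{-2},\qquad \nu(x+H)\ge K^{-D}.$$

Here $\|\nu\|_2^2=\sum_x\nu(x)^2$. Statement (E) combines two theorems. The weighted Balog–Szemerédi–Gowers lemma [T, §1.4] gives it with a $K^{O(1)}$-approximate group in place of $H$. The polynomial Freiman–Ruzsa theorem [GGMT, Theorem 1.1] covers that approximate group by $K^{O_p(1)}$ cosets of a subspace of no greater size.

## 3. Hyperplanes

### Encoding the covers of a corank-two flat

Let $M\in\mathcal U(\ell)$, and fix a linearly ordered set $X\subseteq E(M)$. Let $G$ be a flat of corank two, with covers $H_0,\dots,H_m$, where $1\le m\le\ell$. These hyperplanes have union $E(M)$, and any two meet in $G$.

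The following greedy procedure is in the spirit of the Kleitman–Winston container method. Start with $A_0=\dots=A_\ell=X\cap\operatorname{cl}(\varnothing)$. While $\bigcup A_i\ne X$, take the first element $e$ of $X-\bigcup A_i$ and choose $j$ with $e\in H_j$. Record the letter $j$, and replace $A_j$ by $X\cap\operatorname{cl}(A_j\cup e)$.

At termination $\bigcup A_i=X$, and $A_j\subseteq H_j$ for $j\le m$. The letter $j$ has occurred exactly $a_j:=\operatorname{rk}A_j$ times. **The recorded word alone determines all the sets $A_j$.** Moreover, no recorded word is a proper prefix of another.

### Proof of Theorem 3: the general case

A *trace* on $X$ is either $X$ or the intersection of $X$ with a hyperplane of $M$. Let $t(s)$ be the maximum number of traces on a set of rank at most $s$ in a matroid in $\mathcal U(\ell)$. Put $\alpha=10\ell\log_2\ell$. We prove by induction that
$$t(s)\le2^s(s!)^\alpha.$$
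This is clear for $s\le1$.

Let $\operatorname{rk}X=s\ge2$, and let $T=H\cap X\ne X$ be a trace. Extend a basis of $X$ to a basis of $M$ using elements of $H$. At most $\operatorname{rk}M-2$ elements are added, so they lie in a corank-two flat $G\subset H$. No cover of $G$ contains $X$. Run the procedure with $H_0=H$. Then every $a_i$ is at most $s-1$, and at least two different letters occur.

Fix the resulting word. Choose $j\ge1$ with $a=a_j$ largest, and then $i\in\{0,\dots,\ell\}-\{j\}$ with $b=a_i$ largest. Both $a$ and $b$ are positive. We have
$$T=A_0\ \cup\ \bigl(H_j\cap(X-A_j)\bigr)\ \cup\ (H_i\cap A_j).$$
Indeed, the last two sets lie in $G$ and together contain $G\cap X$, while every element of $T-A_0$ lies in $G$.

The second set is a trace in $M/A_j$ on a set of rank $s-a$. The third is a trace on $A_j$. It is also determined by a trace in $M/A_i$ on $A_j-A_i$, which has rank at most $s-b$ there. So this word arises from at most
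$$t(s-a)\,t(\min\{a,s-b\})$$
traces $T$. Define
$$u=\begin{cases}a,&a\le s/2,\\ \max\{s-a,\ \min\{b,\lfloor s/2\rfloor\}\},&a>s/2.\end{cases}$$
Then $1\le u\le s/2$, and the preceding bound is at most $t(u)t(s-u)$. All letters but one occur at most $2u$ times: the exception is $0$ in the first case and $j$ in the second.

To count the words with a given $u$, pad each at the end so that its exceptional letter occurs $s$ times and every other letter occurs $2u$ times. Padding is injective by the prefix property. The number of words is therefore at most
$$(\ell+1)\frac{(s+2\ell u)!}{s!\,((2u)!)^\ell}
\le(\ell+1)\left(\frac{\mathrm e(\ell+1)s}{2u}\right)^{2\ell u}
\le(\ell+1)\binom su^{8\ell\log_2\ell}
\le\binom su^{\alpha-1}.$$
Here we used $\mathrm e(\ell+1)\le\ell^4$, $s/u\ge2$ and $(s/u)^u\le\binom su$. By induction, the number of traces on $X$ is at most
$$1+\sum_{1\le u\le s/2}\binom su^{\alpha-1}t(u)t(s-u)
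\le1+2^s(s!)^\alpha\sum_{1\le u\le s/2}\binom su^{-1}
\le2^s(s!)^\alpha,$$
since the last sum is at most $1/2$. Now take $X=E(M)$. ∎

### Proof of Theorem 3: the round case

Put $C=(2\ell+2)^{\ell(\ell+1)}$ and induct on $r$. The case $r\le1$ is trivial, and contractions of round matroids are round.

For each hyperplane $H$, choose a corank-two flat $G\subset H$ and run the procedure with $X=E(M)$ and $H_0=H$. Exactly the letters $0,\dots,m$ occur, and $H=A_0\cup G$.

Fix a word, of length $\sigma=\sum a_j$, and let $\mathcal G$ be the family of flats $G$ that produce it. Each $G-A_j=H_j-A_j$ is a hyperplane of $M/A_j$. An element lying in two of the $A_j$ belongs to every member of $\mathcal G$. Every other element lies in $m$ of the sets $E(M)-A_j$ with $0\le j\le m$. Shearer's product inequality [CFGS] and induction give
$$|\mathcal G|^m\le\prod_{j=0}^mC^{\,r-a_j}.$$

Each $A_j$ is nonspanning, so by roundness the union of the others is spanning. Thus $\sigma-a_j\ge r$, and averaging over $j$ gives $\sigma-r\ge\sigma/(m+1)$. Hence
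$$|\mathcal G|\le C^{\,r-(\sigma-r)/m}\le C^r(2\ell+2)^{-\sigma}.$$
There are at most $(\ell+1)^\sigma$ words of each length $\sigma\ge1$. Summing gives at most $C^r$ hyperplanes. ∎

## 4. Flats of every rank

Theorem 2 follows from the next result with $P=\kappa q^{r-k}$.

**Proposition 5.** *Let $P\ge1$ and $M\in\mathcal U(\ell)$. The number of rank-$k$ flats of $M$ with at most $P$ covers is at most*
$$P^k\exp\bigl(O(k^{3/2}\sqrt{\log(k+1)})\bigr).$$

*Proof.* Assume $k\ge1$. Let $h$ be the general bound of Theorem 3 in rank $k+1$. Put
$$b=\bigl\lceil\sqrt{k\log(k+1)}\,\bigr\rceil,\qquad Q=4P\max\{\ell^b,(2h)^{1/b}\}.$$
Then $Q=P\exp(O(\sqrt{k\log(k+1)}))$. We show by induction on $j\le k$ that every $M\in\mathcal U(\ell)$ has at most $Q^j$ rank-$j$ flats with at most $P$ covers. Call their number $f$. We may assume that $j\ge1$ and that $M$ is simple, with $n$ elements and rank greater than $j$.

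If $n<4P\ell^b$, contracting each element in turn gives $f\le nQ^{j-1}\le Q^j$.

Otherwise, count the triples $(F,F',I)$ in which $F$ is one of our flats, $F'$ is a cover of $F$, and $I$ is an ordered independent $(b+1)$-tuple in $F'$.

For each $F$, the covers of size at least $n/(2P)$ have total size at least $n/2$. Such a cover $F'$ has at least $2\ell^b$ elements. By (A), it contains at least
$$|F'|(|F'|/2)^b\ge|F'|\bigl(n/(4P)\bigr)^b$$
tuples $I$. So there are at least $f\cdot(n/2)(n/(4P))^b$ triples. In particular, $j\ge b$ unless $f=0$.

Given $I$, the set $F'-I$ is a rank-$(j-b)$ flat of $M/I$ with at most $P$ covers. Given $F'$, there are at most $h$ choices of $F$. So there are at most $n^{b+1}Q^{j-b}h$ triples. Therefore $f\le2h(4P)^bQ^{j-b}\le Q^j$. ∎

## 5. Finding a projective plane

Matroids in $\mathcal U(2)$ are binary, so Theorem 1 is immediate for $\ell=2$. In Sections 5 and 6 we assume $\ell\ge3$, so that $q\ge3$.

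Call $Z\subseteq E(M)$ a **plane set** if $Z$ is independent and $M/Z$ has a $\mathrm{PG}(2,q)$-restriction. Our aim is to find small plane sets. We start with a variant of a lemma from [GKb] and [GN1].

**Lemma 6.** *Let $M\in\mathcal U(\ell)$, let $M|X$ be simple, and suppose $\sqcap(X,U)\le j$. Then some $X'\subseteq X$ is skew to $U$ and has $|X'|\ge\ell^{-j}|X|-1$.*

*Proof.* Contract a maximal independent subset of $U$ that is skew to $X$. We may then assume that $X$ spans $U$, so $\operatorname{rk}U=\sqcap(X,U)$. If this is positive, choose a nonloop $e\in U$.

In $M|(X\cup e)$, take flats $P_1\subset\dots\subset P_s=X\cup e$ with $e\in P_1$ and $\operatorname{rk}P_i=i$. We construct hyperplanes $R_i$ of $P_i$ avoiding $e$, starting with $R_1=\varnothing$. Apart from $P_i$, the flat $R_i$ has at most $\ell$ covers inside $P_{i+1}$. They all avoid $e$, and their union contains $P_{i+1}-P_i$. Let $R_{i+1}$ be the largest.

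Then $R_s\subseteq X$ and $|R_s|\ge(|X|-1)/\ell$. Since $R_s$ does not span $e$, we have $\sqcap(R_s,U)<\sqcap(X,U)$. Iterate at most $j$ times. ∎

**Lemma 7.** *For every $\zeta>0$ there is $\eta>0$ such that the following holds for large $r$. Every $N\in\mathcal U(\ell)$ of rank at most $r$ with at least $q^{(1-\eta)r}$ points has a plane set of size at most $\zeta r$.*

*Proof.* Assume $\zeta<1/3$. Fix a rank $j_0\ge3$ in which (B) applies. Choose $1<\theta<q$ with $\theta^j>q^j-\frac12$ for all $j\le j_0$. Take an independent set $Z$ maximizing $\theta^{|Z|}W_1(N/Z)$. By (B),
$$(q/\theta)^{|Z|}\le\kappa q^{\eta r}.$$
So for small $\eta$ we have $|Z|\le\zeta r$ and $n:=W_1(N/Z)\ge q^{r/3}$.

By maximality, a flat $Y$ of rank $j<j_0$ in the simplification of $N/Z$ has at most $n\theta^{-j}$ covers. One of them adds at least $\theta^j(1-|Y|/n)>q^j-1$ elements, and hence at least $q^j$. Starting from the empty flat, we obtain a rank-$j_0$ flat with at least $1+q+\dots+q^{j_0-1}$ elements. By (B), it is $\mathrm{PG}(j_0-1,q)$. ∎

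For vectors over a prime field, any exponential size suffices. The next lemma is the source of the primality hypothesis in Theorem 1(a).

**Lemma 8.** *Let $q$ be an odd prime, let $\delta,\zeta>0$, and let $r$ be large. Let $B$ be a subspace of $\mathbb F_q^r$, and let $A$ consist of at least $q^{\delta r}$ vectors in distinct cosets of $B$. Then the vector matroid on $A$ has a plane set $Z$ with $|Z|\le\zeta r$ and $\langle Z\rangle\cap B=0$.*

*Proof.* Choose a subspace $V$ maximizing $|A\cap V|\,|V|^{-\delta/2}$. Then $|A\cap V|\ge q^{\delta r/2}$. Let $\mu$ be the distribution of $\lambda a$, where $a\in A\cap V$ and $\lambda\in\mathbb F_q^\times$ are uniform and independent. For every subspace $H\le V$ and every vector $x$,
$$\mu(H)\le[V:H]^{-\delta/2},\qquad
\mu(x+H)\le\left(\frac q{[V:H]}\right)^{\delta/2},\qquad
\mu(x+B)\le q^{-\delta r/2}.\tag{2}$$
The first inequality is maximality. The second follows by applying the first to $H+\langle x\rangle$ when $x\in V$. The third holds because the cosets $a+B$ are distinct.

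Put $L=q^2+q+1$. Fix $\tau>0$ with $(L+1)q\tau<\min\{\zeta,\delta/4\}$, and put $t=\lfloor\tau r\rfloor$.

*Step 1: mixing.* We claim that
$$\tfrac12\le|V|\,\mu^{*n}(w)\le\tfrac32\qquad(w\in V,\ n\ge t).\tag{3}$$
We use the flattening argument of Bourgain and Gamburd; see [T, §1.4].

Let $K=q^{\sigma r}$, where $\sigma>0$ is small. Every probability measure on $V$ has norm between $q^{-r/2}$ and $1$. So for some $i\le1/\sigma$, the measure $\nu=\mu^{*2^i}$ satisfies $\|\nu*\nu\|_2\ge K^{-1}\|\nu\|_2$. Take $x+H$ from (E). The second bound in (2) also holds for $\nu$, so $[V:H]\le qK^{2D/\delta}$. Parseval's identity gives
$$\sum_{\xi\in V^*}|\hat\mu(\xi)|^{2^{i+1}}=|V|\,\|\nu\|_2^2\le qK^{D+2D/\delta}.$$

For $\xi\ne0$,
$$\hat\mu(\xi)=\mu(\ker\xi)-\frac{1-\mu(\ker\xi)}{q-1},$$
so $|\hat\mu(\xi)|\le\omega:=\max\{q^{-\delta/2},\frac12\}<1$. Choose $\sigma$ small in terms of $q,\delta,\tau$. For large $r$ and $n\ge t$,
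$$\sum_{\xi\ne0}|\hat\mu(\xi)|^n\le qK^{D+2D/\delta}\,\omega^{t-2^{i+1}}\le\tfrac12.$$
Fourier inversion gives (3).

*Step 2: representing one vector.* Put $m=qt$. Let $U\supseteq B$ be a subspace with $\dim(U/B)\le3+Lm$, and let $w\in U\cap V$. We claim that there are $x_1,\dots,x_m$ in the support of $\mu$, with sum $w$, such that $x_1,\dots,x_{m-1}$ are independent modulo $U$.

Sample the $x_i$ independently from $\mu$. Let $\beta\in\mathbb F_q^m$ be nonzero, with at least $t$ zero coordinates. Expose first the $x_i$ with $\beta_i\ne0$, and then the others. By (2) and (3),
$$\Pr\Bigl[\sum\beta_ix_i\in U\ \text{ and }\ \sum x_i=w\Bigr]\le q^{3+Lm-\delta r/2}\cdot\frac3{2|V|}.$$
Summed over all such $\beta$, this is less than $1/(2|V|)$. By (3), some outcome has sum $w$ and has $\sum\beta_ix_i\notin U$ for every such $\beta$.

Any nonconstant coefficient vector becomes such a $\beta$ after we subtract its most frequent entry from every coordinate. Since $w\in U$, no nonconstant combination of the $x_i$ lies in $U$. This proves the claim.

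*Step 3: the plane.* The image of $V$ modulo $B$ has at least $q^{\delta r/2}$ elements. So there is a three-dimensional subspace $\Pi\le V$ with $\Pi\cap B=0$.

Apply Step 2 in turn to a representative $w$ of each of the $L$ points of $\Pi$. Each time, let $U$ be the span of $B$, $\Pi$ and all previously chosen vectors. Let $Z$ consist of the first $m-1$ vectors from every application, rescaled to lie in $A$.

Then $|Z|\le\zeta r$, and $Z$ is independent modulo $B+\Pi$. Modulo $\langle Z\rangle$, the $L$ final vectors represent the $L$ points of $\Pi$. Hence $Z$ is a plane set. ∎

We now remove the assumption of representability. Starting from a plane obtained by a large contraction, we undo part of the contraction and use Lemma 8 to recover a plane more cheaply.

**Proposition 9.** *Suppose $q$ is prime. Let $\varepsilon,\zeta>0$, and let $M\in\mathcal U(\ell)$ have sufficiently large rank $r$. If some flat $F$ of corank $c\ge\varepsilon r$ has at least $(q-\frac14)^c$ covers, then $M$ has a plane set of size at most $\zeta r$.*

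*Proof.* Define $\theta>1$ and $\sigma>0$ by
$$\theta^{1/\varepsilon}=\frac{q-1/4}{q-1/2},\qquad \ell^\sigma=\theta^{1/4}.$$
Let $s_0$ be a constant, large in terms of $\ell,\varepsilon,\zeta$.

Let $Y_0$ contain one element from each point of $M/F$. Choose $Y\subseteq Y_0$ maximizing $|Y|\theta^{-\operatorname{rk}Y}$. Then $|Y|\ge|Y_0|\theta^{-r}\ge(q-\frac12)^c$.

For $Z\subseteq E(M)$, let $N_Z$ be the matroid on $Y$ with rank function $X\mapsto\operatorname{rk}_M(X\cup Z)-\operatorname{rk}_MZ$. By submodularity, the corank of a set in $N_Z$ is at most its corank in $M|Y$. The choice of $Y$ therefore gives
$$|X|\le\theta^{-j}|Y|\quad\text{whenever $X$ has corank $j$ in $N_Z$}.\tag{4}$$

Suppose $N_Z$ has rank $s\ge s_0$. By (4), it has at least $\theta^{s-1}$ points. It is also vertically 4-connected. Otherwise $Y$ would split into sets of coranks at least $1$ and $s/2-1$, and (4) would give $1\le\theta^{-1}+\theta^{1-s/2}$, which is false for large $s_0$.

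The matroid $N_F$ is simple, has rank at most $c$, and has at least $(q-\frac12)^c$ elements. By (C), it has a $\mathrm{PG}(s_0-1,q)$-minor. Among all $Z\subseteq E(M)$ for which $N_Z$ has a $\mathrm{PG}(2,q)$-restriction, choose one maximizing $s=\operatorname{rk}N_Z$. Then $s\ge s_0$, so $N_Z$ is $\mathbb F_q$-representable by (D).

Put $d=\lceil\sigma s\rceil$. If $\operatorname{rk}_MY\le s+d$, let $Z'=\varnothing$. Otherwise, remove elements from $Z$ one at a time to obtain $Z'\subseteq Z$ with $\operatorname{rk}N_{Z'}=s+d$.

Let $X$ contain one nonloop from each point of $N_Z$. In $M/Z'$ we have $\sqcap(X,Z-Z')\le d$. Lemma 6 gives $X'\subseteq X$ with
$$N_{Z'}|X'=N_Z|X',\qquad |X'|\ge\ell^{-d}\theta^{s-1}-1\ge\theta^{s/2}.$$
This restriction is simple and is represented in $\mathbb F_q^s$. By Lemma 8 with $B=0$, it has a plane set $Z''$ of size at most $\min\{\sigma/2,\zeta\}s$. Thus $N_{Z'\cup Z''}$ has a $\mathrm{PG}(2,q)$-restriction.

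If $\operatorname{rk}N_{Z'}=s+d$, then $N_{Z'\cup Z''}$ has rank greater than $s$, contrary to the choice of $Z$. So $Z'=\varnothing$, and $Z''$ is the required plane set of $M$. ∎

## 6. Proof of Theorem 1

### Reduction to high connectivity

As in [N], we choose a counterexample that is extremal for a weighted count.

**Lemma 10.** *Fix $0<\varepsilon<\frac12$. Suppose $M_0\in\mathcal U(\ell)$ has sufficiently large rank $r_0$ and violates (1) for some $k_0\le(1-2\varepsilon)r_0$. Then there are a minor $M$ of rank $r=(1-o(1))r_0$ and an integer $1\le k\le k_0$ such that:*

* *$W_k(M)>{r\brack k}$ and $c:=r-k\ge\varepsilon r$;*
* *every vertical separation of $M$ has order greater than $\varepsilon^2r/80$.*

*Proof.* For a minor $N$ and $1\le j\le\min\{k_0,\operatorname{rk}N\}$, define $\phi(N,j)$ by
$$W_j(N)=q^{j\phi(N,j)}{\operatorname{rk}N\brack j}.$$
Theorem 2 gives $\phi(N,j)\le O(\sqrt{r_0\log r_0})$. Choose $(M,k)$ maximizing
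$$\phi(M,k)-\tfrac\varepsilon2(r_0-\operatorname{rk}M).$$
The maximum is positive. Hence $r=(1-o(1))r_0$, $c\ge\varepsilon r$, and $W:=W_k(M)>{r\brack k}$.

For every hyperplane $H$ and nonloop $e$, maximality and $\phi(M,k)>0$ give
$$W_k(M|H)\le q^{\varepsilon k/2-k}W\le W/2,\qquad
W_{k-1}(M/e)\le q^{\varepsilon k/2-c}W\le q^{-c/2}W.\tag{5}$$
The second bound also holds for $k=1$, when its left side is $1$.

Suppose $(A_1,A_2)$ is a vertical separation of order $\lambda\le\varepsilon^2r/80$.

Assume first that one side, say $A_2$, has rank at most $c/10$. Fix a hyperplane $H\supseteq A_1$. Every flat lies in $H$ or contains a nonloop of $A_2$. By (5) and (B),
$$W\le W/2+\kappa q^{c/10}q^{-c/2}W<W,$$
a contradiction.

So both sides have rank greater than $c/10$. Every rank-$k$ flat is spanned by a rank-$k_1$ flat of $M|A_1$ and a rank-$k_2$ flat of $M|A_2$, for some $k_1+k_2=k$. Put $c_i=\operatorname{rk}A_i-k_i$. Then $c_1+c_2=c+\lambda$, and
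$$k_1c_1+k_2c_2=k(c+\lambda)-(k_1c_2+k_2c_1).$$
By symmetry, assume $k_1\ge k/2$. If $c_2\ge c/20$, then $k_1c_2\ge kc/40$. Otherwise $k_2\ge c/20$ and $c_1\ge c/2$, so $k_2c_1\ge c^2/40$. In both cases $k_1c_2+k_2c_1\ge\varepsilon^2kr/40$. Applying Theorem 2 to each side gives
$$W\le(k+1)\,q^{kc-\varepsilon^2kr/80+o(kr)}<q^{kc}\le{r\brack k},$$
again a contradiction. ∎

Suppose Theorem 1 fails. In part (a), replace $\varepsilon$ by a smaller value so that Lemma 10 applies. In part (b), use $\varepsilon=1/4$; any counterexample has rank at least $1/\gamma$, so its rank is large when $\gamma$ is small. Take $M,r,k,c$ from Lemma 10, and put $\zeta=\varepsilon^2/100$.

A vertical separation of $M/Z$ of order at most two gives one of $M$ of order at most $|Z|+2$. So (D) implies:

> $(*)$ If $Z$ is a plane set with $|Z|\le\zeta r$, then $M/Z$ is $\mathbb F_q$-representable. Hence so is $M|X$ for every $X$ skew to $Z$.

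### The exact count

Suppose $Z$ is a plane set of size $z\le\zeta r$. Represent $M/Z$ in $\bar V=\mathbb F_q^{r-z}$. Call a rank-$k$ flat $F$ *exceptional* if $M|\operatorname{cl}(F\cup Z)$ is not $\mathbb F_q$-representable.

Let $n_j$ be the number of $k$-dimensional subspaces of $\mathbb F_q^{j+z}$ that, together with a fixed $z$-dimensional subspace, span the whole space. Classifying the $k$-dimensional subspaces of $\mathbb F_q^r$ by their images under a linear surjection onto $\bar V$ gives
$$\sum_{U\le\bar V}n_{\dim U}={r\brack k}.\tag{6}$$

Distinct flats $X\supseteq Z$ give distinct subspaces $U_X=\langle X-Z\rangle$ of $\bar V$. If $M|X$ is $\mathbb F_q$-representable, then at most $n_{\dim U_X}$ rank-$k$ flats $F$ satisfy $\operatorname{cl}(F\cup Z)=X$. Therefore
$$\#\{\text{nonexceptional rank-$k$ flats}\}\le\sum_{U\text{ spanned by elements of }M/Z}n_{\dim U}.\tag{7}$$
Since $W_k(M)>{r\brack k}$, there is an exceptional flat.

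### Part (b)

Here $k\le2\gamma r$, and $W_1(M)\ge W_k(M)^{1/k}\ge q^{r-k}$. Let $\eta$ be given by Lemma 7 for $\zeta$. Choose $0<\zeta'<\zeta$ with $(q\ell^2)^{\zeta'}\le q^{\eta/2}$. If $\gamma$ is small enough, then $k\le\zeta'r$, and Lemma 7 gives a plane set $Z$ of size at most $\zeta'r$.

For any rank-$k$ flat $F$, the flat $X=\operatorname{cl}(F\cup Z)$ has rank at most $2\zeta'r$. By Lemma 6, some simple restriction skew to $X$ has at least
$$q^{r-k}\ell^{-2\zeta'r}-1\ge q^{(1-\eta)r}$$
elements. By Lemma 7, it contains a plane set of size at most $\zeta r$. By $(*)$, $M|X$ is $\mathbb F_q$-representable. Thus no flat is exceptional, a contradiction. ∎

### Part (a)

Put $\delta=\varepsilon/10$, so that $c\ge10\delta r$. Some rank-$k$ flat has at least $(q-\frac14)^c$ covers, since otherwise Proposition 5 gives
$$W_k(M)\le(q-\tfrac14)^{ck}q^{o(kr)}<q^{ck}.$$
By Proposition 9, there is a plane set $Z$ whose size $z$ satisfies $z\le\zeta r$ and $(\ell+1)^z\le q^{\delta r}$. In particular, $z\le\delta r$.

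**Claim.** *If a flat $X\supseteq Z$ has at least $q^{2\delta r}$ covers, then $M|X$ is $\mathbb F_q$-representable.*

Choose one element from each point of $M/X$. By Lemma 6, a subset $A$ of these, of size at least $q^{\delta r/2}$, is skew to $Z$. Thus $M|A=(M/Z)|A$. The vectors of $A$ lie in distinct cosets of $U_X$. Lemma 8 gives a plane set $Z'\subseteq A$ of $M$, of size at most $\zeta r$, that is skew to $X-Z$ in $M/Z$. Since $Z'$ is also skew to $Z$, it is skew to $X$ in $M$. Now $(*)$ proves the claim.

*There are few exceptional flats.* For $N\in\mathcal U(\ell)$ and any element $e$, we have $W_1(N)\le\ell W_1(N/e)+1$. By the claim, an exceptional flat therefore has at most $(\ell+1)^zq^{2\delta r}\le q^{3\delta r}$ covers. By Proposition 5, there are at most $q^{4\delta rk}$ exceptional flats.

*One exceptional flat forces a larger loss.* Let $F$ be exceptional, and put $X=\operatorname{cl}(F\cup Z)$. Then $\dim U_X\le k$, and the elements outside $X$ give fewer than $q^{2\delta r}$ points in $\bar V/U_X$.

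Choose $\lceil2\delta r\rceil$ linear functionals on $\bar V/U_X$ independently and uniformly at random. The expected number of these points in their common kernel is less than one. Hence there is a subspace $R$ with $U_X\le R\le\bar V$ that contains no element outside $X$ and has
$$\dim R\ge r-z-\lceil2\delta r\rceil\ge k+6\delta r.$$

The space $R$ has at least $q^{6\delta rk}$ subspaces of dimension $k$. None of them, except possibly $U_X$, is spanned by elements of $M/Z$. Each contributes $n_k\ge1$ to (6). By (7),
$$W_k(M)\le{r\brack k}-(q^{6\delta rk}-1)+q^{4\delta rk}<{r\brack k}.$$
This contradiction completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 4

### Part (a)

Let $M\in\mathcal U(\ell)$ be simple of rank three, and put $d=\ell+1$. Every point lies on at most $d$ lines, every line has at most $d$ points, and $M$ has $n\le d^2$ points.

Let $L$ be a longest line, with $xd$ points. At most $d^2$ lines meet $L$, and at most $n\sqrt d\le d^{5/2}$ lines have at least $\sqrt d$ points. Call all other lines *small*. For the upper bound we may assume that small lines exist.

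Choose a point $e$ on the largest number $yd$ of small lines. Then $e\notin L$, so $e$ also lies on $xd$ lines meeting $L$. Thus $x\le1-y$. Counting points along the lines through $e$ gives
$$n\le1+d^{3/2}+(1-y)xd^2.$$
The number of small lines is therefore at most
$$\tfrac12nyd\le\tfrac12y(1-y)^2d^3+O(d^{5/2})\le\tfrac2{27}d^3+O(d^{5/2}).$$

For the lower bound, let $s$ be the largest odd prime with $3(s+1)/2\le d$. Then $s=(\frac23+o(1))\ell$. In the affine plane over $\mathbb F_s$, choose a parallel class. Split each of its lines into two lines of sizes $(s-1)/2$ and $(s+1)/2$, and make every pair with one point in each half a two-point line.

Each point now lies on at most $s+1+(s+1)/2\le d$ lines, so the resulting matroid belongs to $\mathcal U(\ell)$. It has at least $s(s^2-1)/4=(\frac2{27}+o(1))\ell^3$ lines. ∎

### Part (b)

Let $s\ge r$ be a prime power. Consider the rank-$r$ matroid on $\mathbb F_s^2$ represented by
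$$(t,y)\longmapsto(1,t,\dots,t^{r-2},y).$$
For each polynomial $f$ of degree at most $r-3$, the graph $\Gamma_f$ of $f$ is a hyperplane isomorphic to $U_{r-1,s}$. Two such graphs share at most $r-3$ elements.

In the family of flats, replace every $\Gamma_f$ by all its $(r-1)$-element subsets. This is the stressed-hyperplane relaxation of Ferroni, Nasr and Vecchi; for $r=3$ it gives Blokhuis's example.

The new family is closed under intersection, because all smaller subsets of $\Gamma_f$ were already flats. The covers of each flat still partition its complement: for a corank-two flat $G\subset\Gamma_f$, the part $\Gamma_f-G$ is replaced by singletons. So the family consists of the flats of a rank-$r$ matroid.

A corank-two flat lies in at most one $\Gamma_f$, so it now has at most $s+(s-r+2)\le2s-1$ covers. The new matroid therefore belongs to $\mathcal U(2s-2)$, and it has at least
$$s^{r-2}\binom s{r-1}$$
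hyperplanes. Take $s$ to be the largest power of two with $2s-2\le\ell$. ∎

## 8. What remains open

We have not proved Theorem 1(a) when $q$ is not prime, nor an exponential bound on the number of hyperplanes without roundness. The question in [GN2] of whether the bound on lines holds in every rank $r\ge4$ is also not settled here. We know no counterexample to Bonin's conjecture with $k\le r-2$.
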